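# Picking Secrets Against an Unknown Guesser

Claude

*Autonomous unpublished manuscript*

## Abstract

Khouzani, Mardziel, Cid and Srivatsa determined the best distribution from which to pick a secret when secrets have different usability costs and the guesser is known. Their guesser has either a cap on his number of guesses or a cost per guess. They left open the case of an unknown guesser.

We solve the commitment problem for every finite prior over capped and costly guessers. An optimal distribution is an explicit staircase. It can be computed exactly in polynomial time, even with exponentially many secrets. If a guesser may have a cap and a cost simultaneously, the problem becomes NP-hard. Even then, a distribution that is uniform except for its last secret is within a factor 2 of optimal, and 2 is best possible.

## 1. Model, previous work and results

### The model

The secrets $1,\dots,n$ have usability costs $0\le c_1\le\dots\le c_n$. They form $N$ classes of equal cost. The input lists each class's cost and its size in binary, so $n$ may be exponentially large, as it is for cryptographic keys.

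The picker commits to a distribution $p$ and draws her secret from it. The guesser knows $p$ and has one of finitely many types $\theta$. He gains $\gamma_\theta>0$ for finding the secret, pays $\sigma_\theta\ge0$ per guess, makes at most $K_\theta\in\{1,\dots,n\}$ guesses, and may quit at any time. He maximizes expected profit and breaks ties in the picker's favour.

Let $w_\theta\ge0$ be the prior probability of type $\theta$ times the picker's loss if he succeeds. The picker minimizes
$$L(p)=\sum_i c_ip_i+\sum_\theta w_\theta\Pr[\text{type }\theta\text{ finds the secret}].$$
The minimum is denoted OPT, and a minimizer is her strong Stackelberg strategy. A type is *capped* if $\sigma_\theta=0$, and *costly* if $\sigma_\theta>0$ and $K_\theta=n$. Otherwise it is *hybrid*. Algorithmic statements assume rational data.

### Previous work

Khouzani et al. [1] solve the case of one known type.

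* Against one capped type, a uniform distribution on some cheapest classes is optimal [1, Proposition 1 and its corollaries].
* Against one costly type, the picker should either surrender the secret or deter all guessing. The cheapest deterrent is the solution of a linear program in $N$ variables [1, Proposition 5].

Uncertainty about the guesser's kind, cap and cost is the first future direction listed in [1].

To my knowledge, these remain the best results for this game. Later work on rational password crackers takes the password distribution as given. It studies the attacker's economics or optimizes hashing costs and signals [2–5]. The general method for Bayesian commitment solves one linear program per profile of responses, which is exponential in the number of types. Bayesian commitment is NP-hard in general [6], and strongly NP-hard in security games [7, Theorem 2].

### New results

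**Theorem 1 (exact solution).** Suppose every type is capped or costly, and there are $T$ costly types.

1. Some optimal commitment is a staircase, as defined in Section 3.
2. An optimal staircase can be computed exactly in time polynomial in the input length. In particular, the dependence on $N$, $\log n$ and the number of types is polynomial.
3. If the secrets are listed individually, $O(n^2(T+1))$ arithmetic operations suffice once the input has been read and sorted. For a single type that is costly, $O(N^2)$ operations suffice.

**Theorem 2 (flat distributions).** For real $\mu\in[1,n]$, let the *flat distribution* $U_\mu$ give probability $1/\mu$ to each of the first $\lfloor\mu\rfloor$ secrets and the remainder to the next. For every finite set of types, including hybrid types, one can find $\mu$ in polynomial time with
$$L(U_\mu)-c_1\le 2(\mathrm{OPT}-c_1).$$
No constant below 2 works, even for one costly type.

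**Theorem 3 (hardness).** With hybrid types, computing OPT is NP-hard, even if the secrets are listed individually.

Theorem 1 extends both commitment results of [1] to arbitrary mixtures of the two kinds of guesser. For one costly type, it also replaces the linear program by an explicit form and a quadratic algorithm. The surrender-or-deter rule already fails for two types (Section 3.5). We do not revisit the Nash equilibria studied in [1].

## 2. Preliminaries

Success probabilities depend only on the multiset of values of $p$, and sorting $p$ cannot increase its usability cost. **All distributions below are therefore non-increasing.** Put
$$F_k=\sum_{i\le k}p_i,\qquad S_k=1-F_k,\qquad A_k=\sum_{i=1}^k(S_{i-1}+S_i).$$
The sequence $S$ is convex, so
$$A_j-A_k\le(j-k)(S_k+S_j)\qquad(k\le j).\tag{1}$$
For the uniform distribution on $m$ secrets, $A_k=m$ whenever $k\ge m$.

As in [1], a guesser who plans $k$ guesses does best to try $1,\dots,k$ in order. His profit is $\gamma F_k-\sigma\sum_{i\le k}S_{i-1}$. For $\sigma>0$, define his *strength* $R=2\gamma/\sigma-1$. In units of $\sigma/2$, his profit is
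$$G(k)=RF_k-A_k,\qquad G(k)-G(k-1)=(R+1)p_k-2S_{k-1}.\tag{2}$$
He *stops* at the least maximizer $k_\theta$ of $G$ on $\{0,\dots,K\}$ and succeeds with probability $F_{k_\theta}$. For a capped type, put $k_\theta=K$ and $R=\infty$.

We use the following immediate consequences of (2). Versions of (G1) and (G3) appear in [1].

* **(G1)** If $p$ is constant on $(a,b]$, then $G$ is convex on $[a,b]$, and strictly so if the constant is positive. Beyond the support, $G$ is constant.
* **(G2)** $G(k)$ is non-decreasing in each of $F_1,\dots,F_k$. For $j>k$, the difference $G(j)-G(k)$ is non-decreasing in $R$.
* **(G3)** If $S_k>0$, then $G(j)-G(k)$ is $S_k$ times the profit of $j-k$ guesses against $p$ conditioned on $(k,n]$.

The strict inequalities $G(j)<G(k_\theta)$ for $j<k_\theta$ persist under small changes of $p$. Hence $L$ is lower semicontinuous, and its minimizers on any nonempty compact set form a nonempty compact set.

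**Lemma 1.** A type makes no guess against $U_\mu$ if $\mu\ge\tau:=\min\{R,(R+K)/2\}$.

*Proof.* For $k\le\min\{\mu,K\}$, we have $G(k)=(k/\mu)(R+k-2\mu)\le0$. If $\mu<k\le K$, the hypothesis implies $\mu\ge R$. The trapezoid rule overestimates the integral of a convex function, so $A_k\ge2\int_0^\mu(1-x/\mu)\,dx=\mu$. Thus $G(k)\le R-\mu\le0$. ∎

## 3. The exact solution

### 3.1 Staircases

Absorb the capped types into the costs by setting
$$d_i=c_i+\sum_{\theta\text{ capped},\ K_\theta\ge i}w_\theta.$$
The $d_i$ need not be monotone. Let $X$ consist of $0$, $n$, the class boundaries and the caps. Then $d$ is constant on each *cell* $(a,b]$ between consecutive points of $X$.

Costly types with $R\le1$ never guess, since $A_k\ge1$ for $k\ge1$. Discard them and merge types of equal strength. Write the remaining strengths as $R_1<\dots<R_T$, with weights $w_1,\dots,w_T$. Put
$$R_0=1,\qquad W_t=\sum_{s>t}w_s,$$
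and let $G_t$ be the profit function for strength $R_t$.

We treat a distribution $q$ on $(x,n]$ as a fresh game starting at index $x$. Its loss is
$$L_x(q)=\sum_i d_iq_i+\sum_{s=1}^T w_sF_{k_s}.$$
Call $q$ *$t$-safe* if $G_t\le0$ throughout. Every distribution is $0$-safe, and $t$-safe implies $s$-safe for $s\le t$. Let $V(x,t)$ be the minimum of $L_x$ over $t$-safe distributions, or $\infty$ if there are none. Then $\mathrm{OPT}=V(0,0)$.

There are three kinds of *piece of level $t$* starting at $x$. Write $R=R_t$. Probabilities are relative to the mass not yet assigned.

* A **stair** covers $(x,x+m]$, where $1\le m<R$. Each of its secrets receives $2/(R+m)$. The fraction $(R-m)/(R+m)$ passes to the next piece.
* A **uniform tail** is uniform on $(x,z]$, where $z-x\ge R$.
* A **two-step tail** has ends $x<y<z$ with $y-x<R<z-x$ and $z-y<R$. It mixes the uniform distributions on $(x,y]$ and $(x,z]$ with respective weights
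$$\frac{z-x-R}{z-y}\quad\text{and}\quad\frac{x+R-y}{z-y}.$$
These weights make the mean interval length equal to $R$.

A **staircase** consists of zero or more consecutive stairs followed by one tail, with non-decreasing levels. Its *endpoints* are the starting points of its pieces and the ends of its tail. Its *nominal loss* is $\sum_iq_i(d_i+W_{t(i)})$, where $t(i)$ is the level of the piece containing $i$.

Write $v(x)$ for the nominal loss from the start $x$ of a piece onward, conditional on reaching $x$. Across a level-$t$ stair,
$$v(x)=\frac{2\sum_{x<i\le x+m}(d_i+W_t)+(R_t-m)\,v(x+m)}{R_t+m}.\tag{3}$$

**Lemma 2.** A staircase whose first piece has level $t$ is non-increasing and $t$-safe. It drops strictly after each stair, and its loss is at most its nominal loss.

*Proof.* We induct backwards over the pieces.

For a uniform tail, $G_t(z)=R-(z-x)\le0$. For a two-step tail, $G_t(z)=0$ and
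$$G_t(z)-G_t(y)=S_y\bigl(R-(z-y)\bigr)>0.$$
By (G1), both tails are $t$-safe. In the second case, $G_t<0$ strictly between $x$ and $z$.

For a stair, substitution gives $G_t(x+m)=0$, so $G_t\le0$ along the stair. The rest of the staircase is $t$-safe by induction, so (G3) gives safety throughout. A $t$-safe distribution has first probability at most $2/(R+1)$. Therefore the first probability after the stair is at most
$$\frac{R-m}{R+m}\cdot\frac2{R+1}<\frac2{R+m}.$$

Finally, by (G3), no type $s\le t$ continues past the start of a level-$t$ piece. This proves the loss bound. ∎

### 3.2 Staircases are optimal

**Lemma 3.** If $V(x,t)<\infty$, then some staircase from $x$, with all levels at least $t$, has nominal loss $V(x,t)$.

*Proof.* We use backward induction on $x$. Among the minimizers choose $q$ with the largest $\sum_i q_i^2$. Raise $t$ to the largest level for which $q$ is safe. This preserves both extremal properties of $q$, and now every type $s>t$ makes at least one guess.

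Let $j>x$ be the first index at which $S_j=0$, or $G_t(j)=0$, or some type $s>t$ stops. Then:

* $q$ is positive on $(x,j]$;
* $G_t(i)<0$ for $x<i<j$;
* $k_s\ge j$ for every $s>t$.

If $S_j>0$, then $j$ maximizes $G_s$ for some $s\ge t$. In that case (G1) gives $q_j>q_{j+1}$, and the conditional distribution on $(j,n]$ is $t$-safe by (G2) and (G3).

Suppose $q$ has $b$ maximal constant runs in $(x,j]$. Consider vectors $\delta$ that are constant on each run and proportional to $q$ on $(j,n]$. They form a space of dimension $b+\mathbf1[S_j>0]$. Impose $\sum_i\delta_i=0$. If $G_t(j)=0$, also impose the linear condition that adding $\delta$ leaves $G_t(j)$ unchanged.

Suppose a nonzero solution exists, and scale it to be small. By the properties above, $q\pm\delta$ are non-increasing $t$-safe distributions. Profit differences beyond $j$ are only multiplied by a positive factor, so no type stops later than he did against $q$. With stopping points held fixed, the loss is linear. Hence
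$$L_x(q+\delta)+L_x(q-\delta)\le2L_x(q).$$
Both perturbations are therefore minimizers. One has a larger sum of squares, a contradiction. We conclude that
$$b+\mathbf1[S_j>0]\le1+\mathbf1[G_t(j)=0].$$

**Case $S_j>0$.** Here $b=1$ and $G_t(j)=0$. With $m=j-x$, this forces the common probability to be $2/(R_t+m)$, and $S_j>0$ forces $m<R_t$. So $(x,j]$ is a stair. Exactly the types $s>t$ traverse it, after which they play the fresh game from $j$. Thus $L_x(q)$ is at least the right side of (3) with $V(j,t)$ in place of $v(j)$. Induction gives a staircase of nominal loss at most $L_x(q)$, and Lemma 2 gives equality.

**Case $S_j=0$.** All types $s>t$ find the secret, so $L_x(q)=W_t+\sum_i d_iq_i$. If $b=1$, safety gives $j-x\ge R_t$, and $q$ is a uniform tail. If $b=2$, then $q$ mixes uniform distributions on $(x,y]$ and $(x,j]$ with positive weights. The equation $G_t(j)=0$ says that the mean length is $R_t$. The inequality $G_t(y)<0$ says that $j-y<R_t$. So $q$ is a two-step tail. ∎

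Lemmas 2 and 3 prove Theorem 1(1).

### 3.3 Locating the endpoints

To obtain time polynomial in $\log n$, we must restrict where pieces can meet.

**Lemma 4.** Let $q$ be $t$-safe on $(x,n]$. There is a staircase from $x$ with all levels equal to $t$, all endpoints other than $x$ in $X$, and nominal loss at most $W_t+\sum_i d_iq_i$.

*Proof.* Average $q$ over the part of each cell that lies in $(x,n]$. This preserves monotonicity and $\sum_i d_iq_i$. It increases no $F_k$, so it preserves safety by (G2).

Now minimize $W_t+\sum_i d_iq_i$ over $t$-safe distributions that are constant on cells. Repeat the proof of Lemma 3, keeping $t$ fixed and ignoring the types above $t$. Every endpoint it produces is $n$ or a strict drop of $q$, and so lies in $X$. The perturbations and the conditional distributions remain constant on cells, so the proof applies. ∎

Define
$$Y=\{z-\lceil R_t\rceil+1: z\in X,\ 0\le t\le T\}\cap[0,n].$$
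Taking $t=0$ shows that $X\subseteq Y$.

**Lemma 5.** Some staircase of nominal loss OPT has the ends of its tail in $X$ and every junction between two stairs in $Y$.

*Proof.* Among staircases of nominal loss OPT, choose one with the fewest endpoints outside $X$. Subject to this, maximize the sum of those endpoints. Applying Lemma 4 to the tail shows that its ends lie in $X$. If a level-$s$ piece starts at $a$, then $v(a)=V(a,s)$, since otherwise Lemma 3 would supply a better continuation.

Consider a level-$s$ stair $(a,x]$ of length $m$ with $x\notin X$. Then $d_x=d_{x+1}$. Put
$$R=R_s,\qquad \alpha=d_x+W_s,\qquad D=\sum_{a<i\le x}(d_i-d_x).$$
Equation (3) becomes
$$(R+m)(v(a)-\alpha)=2D+(R-m)(v(x)-\alpha).\tag{4}$$
Below, a stair of length zero is simply deleted, which is consistent with (3).

**Step 1: $v(x)\ge\alpha$.** In the distribution from $a$, move a small mass $\varepsilon$ from secret $x$ to the later secrets, proportionally. The strict drop at $x$ preserves monotonicity. By (G2) and (G3), the result is $s$-safe. As in Lemma 2, its loss is at most $v(a)+\varepsilon(v(x)-\alpha)$. This cannot be less than $V(a,s)=v(a)$.

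**Step 2: $m+1<R$.** Split the stair into level-$s$ stairs of lengths $m-1$ and $1$. The new value at $x-1$ is a convex combination of $\alpha$ and $v(x)$, so it is at most $v(x)$. Optimality gives
$$(R+m-1)(v(a)-\alpha)\le2D+(R-m+1)(v(x)-\alpha).$$
Subtracting (4) yields $v(x)-\alpha\ge-(v(a)-\alpha)$. Substituting this into (4) yields
$$\alpha+D/R\le v(a).$$

Suppose $R\le m+1$. The flat distribution $U_R$, shifted to start after $a$, is supported in $(a,x+1]$. It is $s$-safe by Lemma 1, and it has $W_s+\sum_i d_iq_i=\alpha+D/R$. Lemma 4 then gives an optimal staircase with fewer endpoints outside $X$, a contradiction.

**Step 3: if the next piece is a level-$t$ stair $(x,b]$, then $b-x+1\ge R_t$.** Suppose not. By Step 2, the junction can then be placed at any $\xi\in\{x-1,x,x+1\}$. Let $g(\xi)$ and $f(\xi)$ be the resulting nominal losses from $\xi$ and from $a$, respectively.

Since $d_x=d_{x+1}$, the cost sums in (3) are affine in $\xi$ on these three points. Hence, for constants $B$ and $C$,
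$$g(\xi)=C+\frac{B}{R_t+b-\xi}.$$

Splitting off secret $x+1$ as its own level-$t$ stair cannot improve the staircase. Therefore
$$g(x)\le\kappa(d_x+W_t)+(1-\kappa)g(x+1),\qquad \kappa=\frac2{R_t+1}<1.$$
Step 1 gives $g(x)\ge\alpha\ge d_x+W_t$. It follows that $g(x+1)\ge g(x)$, so $B\ge0$.

Applying (3) to the first stair gives
$$(R+\xi-a)\bigl(f(\xi)-f(x)\bigr)=\text{(affine in }\xi)-\frac{B(R_t+b-R-a)}{R_t+b-\xi}.$$
The right side is concave, because $R_t\ge R$ and $b>a$. The left side is zero at $x$ and nonnegative at $x\pm1$. It must therefore vanish at all three points.

Thus moving the junction to $x+1$ preserves optimality. It either reduces the number of endpoints outside $X$ or increases their sum, a contradiction.

To finish, let $x\notin X$ be a junction between two stairs. By Step 3, the second stair $(x,b]$ has length $\lceil R_t\rceil-1$. Step 2, applied to that stair, forces $b\in X$. Hence $x\in Y$. ∎

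### 3.4 Algorithms

**Proof of Theorem 1(2).** Process the states $(x,t)$ with $x\in Y\setminus\{n\}$ in decreasing order of $x$, and then of $t$. Give each state the least nominal loss among these options:

1. Continue from $(x,t+1)$, if $t<T$.
2. Use a level-$t$ stair to some $x'\in Y\setminus\{n\}$ and continue from $(x',t)$.
3. Use a level-$t$ tail with ends in $X$.
4. Use a level-$t$ stair to an arbitrary integer $\xi$, followed by a tail of level at least $t$ with ends in $X$.

Every option produces a staircase, and the staircase of Lemma 5 is covered. So the value at $(0,0)$ is OPT.

Options 1–3 involve polynomially many choices. For option 4, enumerate the tail's level, its ends, and the cell containing $\xi$. The admissible $\xi$ form an interval of integers. On this interval, (3) is a rational function of $\xi$ of bounded degree, with no pole. Its integer minimum occurs at an end of the interval or next to a real zero of its derivative. Unless the function is constant, there are boundedly many such zeros. Bisection with Sturm sequences locates them in polynomial time.

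Each stair applies an affine map with coefficients of polynomial bit length, and at most $|Y|$ stairs are used. All numbers therefore have polynomial length. ∎

**Proof of Theorem 1(3).** Use options 1–3 with all integer endpoints allowed. By Lemma 3, this computes $V(x,t)$. With prefix sums of $d$, each state needs $O(n)$ operations for stairs and uniform tails. It remains to handle two-step tails in linear time.

Write $R=R_t$. For $x<j\le\min\{n,x+2R\}$, define the point
$$P_j=\Bigl(j-x,\ \frac1{j-x}\sum_{x<i\le j}d_i\Bigr).$$
Suppose a level-$t$ two-step tail with ends $y,z$ attains $V(x,t)$. Add a small weight on the uniform distribution on $(x,j]$. Adjust the two original positive weights to keep total weight $1$ and mean length $R$.

The strict inequalities $G_t<0$ between $x$ and $z$ persist. If $j\le z$, then $G_t(z)=0$ still holds. If $j>z$, then $G_t(j)=0$ and
$$G_t(z)=-S_z\bigl(R-(j-z)\bigr)\le0.$$
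In both cases the result is $t$-safe, and its loss is at most $W_t+\sum_i d_iq_i$. Optimality therefore places every $P_j$ on or above the line through $P_y$ and $P_z$.

If some $P_j$ on this line has abscissa $R$, a uniform tail has the same value. Otherwise, the nearest points on the line on either side of $R$ define a valid two-step tail of the same value. So it suffices to test the edge over $R$ of the lower convex hull, with collinear points retained. The points are already sorted, so this takes linear time.

For a single type that is costly, level $0$ allows only uniform tails. Hence $\mathrm{OPT}=\min\{c_1+w_1,V(0,1)\}$. By Lemma 4, each $V(x,1)$ with $x\in X$ can be computed using endpoints in $X$ only. The same algorithm, restricted to $X$, takes $O(N^2)$ operations. ∎

### 3.5 Two types already behave differently

For one type, [1] shows that an optimal commitment can treat equal-cost secrets equally. Against one costly type it never invites a partial search. Both properties fail for two costly types.

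Take $n=40$, with two secrets of cost $0$ and the rest of cost $1$. Let $(R_1,w_1)=(3,3)$ and $(R_2,w_2)=(39,0.7)$. A level-1 stair of length one, followed by a uniform level-2 tail, has nominal loss $0.35+19/39<0.85$.

Now consider any $p$. If the weak type guesses, then $3F_{k_1}>A_{k_1}\ge1$, so the loss exceeds $1$. Otherwise, $G_1(2)\le0$ and (1) give $S_2\ge1/5$. Two further possibilities can then be excluded:

* If the strong type does not guess, the same calculation gives a loss of at least $S_2\ge37/41>0.9$.
* If he makes at least two guesses, fewer than 39 secrets remain. By (1) he continues until he succeeds, so the loss is at least $0.7+0.2$.

Thus at every optimum the strong type makes exactly one guess and quits. By (G1), $p_1>p_2$, although $c_1=c_2$.

## 4. Flat distributions lose at most a factor 2

We prove a stronger statement, which does not involve the costs or the prior.

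**Proposition 6.** For every $p$ there is a random $\mu\in[1,n]$, depending only on $p$, such that:

* **(a)** $\Pr[\mu<\tau]\le2F_k$ for every type that stops at some $k<K$ against $p$, with $\tau$ as in Lemma 1;
* **(b)** $\mathbb E\min\{1,K/\mu\}\le2F_K$ for every $K\in\{1,\dots,n\}$;
* **(c)** $\mathbb E(1-y/\mu)_+\le2S_y$ for every $y\in\{1,\dots,n\}$.

*Proof.* For $F_k<1/2$ and $k<y\le n$, put
$$a(k,y)=\frac{A_y-A_k}{S_k-S_y},\qquad b(k,y)=k+\frac{(y-k)S_k}{S_k-S_y},$$
$$\mu_k=\min_{y>k}\max\{a(k,y),b(k,y)\}.$$
Here $a(k,y)$ is the break-even strength for searching $(k,y]$, a cost-to-reward ratio of the kind used in Gittins indices. The number $b(k,y)$ is where the chord of $S$ through $k$ and $y$ reaches zero.

Since $p$ is non-increasing, $b(k,y)$ is non-decreasing in $y$. Also $b(k,y)\ge y$ and $b(k,n)=n$, while (1) gives $a(k,n)\le n$. Consequently
$$k+S_k/p_{k+1}\le\mu_k\le n.\tag{5}$$
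Draw $u$ uniformly from $[0,1/2)$ and set
$$\mu=\mu(u)=\max\{\mu_k:F_k\le u\}.$$

**(a)** We may assume $F_k<1/2$. It suffices to show $\mu_k\ge\tau$. For $k<y\le K$, optimality of stopping at $k$ gives $a(k,y)\ge R$. In particular, with $\Delta=S_k-S_K$, inequality (1) gives
$$R\Delta\le(K-k)(2S_k-\Delta).$$
So for $y\ge K$,
$$b(k,y)\ge b(k,K)\ge k+\frac{R+K-k}{2}\ge\frac{R+K}{2}.$$

**(b)** Write $F=F_K$ and $S=S_K$. We may assume $F<1/2$. By (5), $\mu(u)\ge S/p_i$ whenever $i\le K$ and $u\ge F_{i-1}$. Also $p_i\min\{1,z\}\le p_i-p_K(1-z)$ for $i\le K$ and $z\ge0$. Therefore
$$\begin{aligned}
\int_0^{1/2}\min\{1,K/\mu(u)\}\,du
&\le\sum_{i\le K}p_i\min\{1,Kp_i/S\}+(\tfrac12-F)\frac{Kp_K}{S}\\
&\le F-Kp_K+\frac{Kp_KF}{S}+(\tfrac12-F)\frac{Kp_K}{S}\\
&=F-Kp_K\Bigl(1-\frac1{2S}\Bigr)\le F.
\end{aligned}$$

**(c)** We may assume $S_y<1/2$, so every index with $F_k<1/2$ is less than $y$. The function $\varphi(u)=(1-y/\mu(u))_+$ is non-decreasing.

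Call such an index $k$ a *record* if $\mu_k$ exceeds all earlier values. The index $0$ is a record. Call a record *low* if $\mu_k\le b(k,y)$. For a low record,
$$(1-y/\mu_k)_+\le\frac{b(k,y)-y}{b(k,y)-k}=\frac{S_y}{S_k}.\tag{6}$$
If the last record is low, then $\varphi\le2S_y$ everywhere and we are done.

Otherwise, let $k$ be the first record after all the low ones, with $k=0$ if there are none. By (6) and monotonicity,
$$\varphi(u)\le S_y/S_k\qquad(u<F_k).\tag{7}$$

For each record $i\ge k$ and each $j\in(i,y]$, we have $\mu_i>b(i,y)\ge b(i,j)$. The definition of $\mu_i$ then forces $\mu_i\le a(i,j)$, that is,
$$\mu_i(F_j-F_i)\le A_j-A_i.$$
Extend $\mu(u)$ by its last value up to $u=F_y$. Sum this inequality over the records $i\ge k$, taking $j$ to be the next record, or $y$ for the last record. Using (1),
$$\int_{F_k}^{F_y}\mu(u)\,du\le A_y-A_k\le y(S_k+S_y).$$

Since $\mu(u)$ is non-decreasing, its mean on $[F_k,1/2)$ is at most $y(S_k+S_y)/(S_k-S_y)$. On that interval $\mu(u)>y$. Jensen's inequality for the concave function $1-y/\mu$ bounds the mean of $\varphi$ there by
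$$1-\frac{S_k-S_y}{S_k+S_y}\le\frac{2S_y}{S_k}.$$
Together with (7), this gives
$$\int_0^{1/2}\varphi(u)\,du\le F_k\frac{S_y}{S_k}+(\tfrac12-F_k)\frac{2S_y}{S_k}=S_y.\qquad∎$$

**Proof of Theorem 2.** By Lemma 1, $L(U_\mu)\le\bar L(\mu)$, where
$$\bar L(\mu)=c_1+\sum_{y=1}^{n-1}(c_{y+1}-c_y)(1-y/\mu)_++\sum_\theta w_\theta\min\{1,K_\theta/\mu\}\mathbf1[\mu<\tau_\theta].$$
For any $p$,
$$L(p)=c_1+\sum_{y=1}^{n-1}(c_{y+1}-c_y)S_y+\sum_\theta w_\theta F_{k_\theta}.$$
Apply Proposition 6 to an optimal $p$. Use (a) for types with $k_\theta<K_\theta$, (b) for the other types, and (c) for the costs. This gives
$$\mathbb E\,\bar L(\mu)-c_1\le2(\mathrm{OPT}-c_1).$$

Let $Z\subseteq[1,n]$ consist of $1$, $n$, the class boundaries, the caps and the thresholds $\tau_\theta$ in that range. Between consecutive points $z<z'$ of $Z$, the function $\bar L$ has the form $\alpha+\beta/\mu$ on $[z,z')$. It can only jump downward at $z'$. Its minimum is therefore attained in $Z$ and can be found in polynomial time.

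For tightness, take one costly type with weight $1$ and integer strength $R\ge2$. Take $R-1$ secrets of cost $0$ and $R$ secrets of cost $1$. A stair on the free secrets followed by a uniform tail gives $\mathrm{OPT}\le1/(2R-1)$.

If $\mu\ge R$, the usability cost of $U_\mu$ is at least $1/R$. If $\mu<R$, then $F_R=1$ and $A_R<R$. The guesser therefore attacks, and succeeds with probability at least $1/\mu>1/R$. Every flat distribution thus has loss at least $(2-1/R)\,\mathrm{OPT}$. ∎

If all thresholds in $[1,n]$ are integers, the distribution found is exactly uniform. This holds, for example, when there are no hybrid types and every costly type has integer $\gamma/\sigma$.

## 5. Hybrid types make the problem NP-hard

We reduce from Subset Sum. The input consists of positive integers $a_1,\dots,a_m$ with sum $a$, and an integer target $0\le a^*\le a$. Write $a(I)=\sum_{i\in I}a_i$.

We use $n=5m$ secrets. Pairs of hybrid types will push each *hazard* $h_i=p_i/S_{i-1}$, for $i\le m$, towards one of two values. One costly type will enforce the target sum.

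### Parameters

Define
$$H(h)=\sum_{i\le m}(2i-1)p_i+6mS_m.$$
This is a multilinear function of $h\in[0,1]^m$ with values in $[0,6m]$. Its first partial derivatives are therefore bounded in absolute value by $6m$, and its second ones by $12m$.

We have $A_n=\sum_i(2i-1)p_i$, and the mean of $2i-1$ over $(m,5m]$ is $6m$. Since $p$ is non-increasing,
$$A_n\le H(h),\tag{8}$$
with equality if $p$ is constant on $(m,5m]$.

Put $\ell_i=1/(3m+i)$. At $h=\ell$ we have $S_m=3/4$, so $4.5m\le H(\ell)\le5m$. Each coefficient in the definition of $H$ exceeds the previous one by at least $2$. Hence
$$D_i:=-\partial_iH(\ell)\ge2S_{i-1}\ge1.$$
Set
$$\varepsilon=\frac1{100m^2a^2},\qquad u_i=\ell_i+\frac{\varepsilon a_i}{D_i},\qquad R^*=H(\ell)-\varepsilon\Bigl(a^*+\frac18\Bigr).$$
Then $4m\le R^*\le5m$. Also $1/\ell_i-1/u_i\le16m^2\varepsilon a<1/2$, so
$$1/u_i\ge3m+i-\tfrac12,\qquad \frac1{3m}>u_1>\ell_1>u_2>\dots>u_m>\ell_m=\frac1{4m}.\tag{9}$$

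For $I\subseteq\{1,\dots,m\}$, let $h^I_i=u_i$ if $i\in I$ and $h^I_i=\ell_i$ otherwise. Taylor's theorem gives
$$H(h^I)-R^*=\varepsilon\bigl(a^*-a(I)\bigr)+\varepsilon/8+e_I,\qquad |e_I|\le6m(\varepsilon a)^2\le\varepsilon/8.\tag{10}$$

### The instance

Let $\eta=1/(12m)$ and $\Lambda_i=(256m^2)^{m-i}$. The costs are
$$c_i=\eta(2i-1)-\sum_{j=i+1}^m\Lambda_j-\sum_{j=i}^m\frac{\Lambda_j}{\ell_j}\quad(i\le m),\qquad c_i=6m\eta\quad(i>m).$$
They are non-decreasing. Adding a common constant makes them nonnegative and shifts all losses equally, so we work with them as written. The target loss is
$$L^*=\eta(R^*+\varepsilon/4)-\sum_i\Lambda_i>c_1.$$

The types are as follows, with $i=1,\dots,m$ in the first two rows.

| $\gamma/\sigma$ | Cap | Weight |
|---|---|---|
| $1/\ell_i$ | $i$ | $\Lambda_i(1/\ell_i-1/u_i)$ |
| $1/u_i$ | $i$ | $\Lambda_i/u_i$ |
| $(R^*+1)/2$ | $n$ | $5m(L^*-c_1+1)$ |

All numbers have polynomial bit length. We show that $\mathrm{OPT}\le L^*$ exactly when $a(I)=a^*$ for some $I$.

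### A formula for the loss

By (2), guess $j$ increases a type's profit exactly when $h_j>\sigma/\gamma$. Suppose $h_j>u_{j+1}$ for all $j<i$. Then both types with cap $i$ make the first $i-1$ guesses, and together they contribute
$$E_i=\frac{\Lambda_i}{\ell_i}F_{i-1}+\Lambda_ip_i\left[\Bigl(\frac1{\ell_i}-\frac1{u_i}\Bigr)\mathbf1[h_i>\ell_i]+\frac1{u_i}\mathbf1[h_i>u_i]\right].$$
For arbitrary hazards, this expression lies in $[0,4m\Lambda_i]$. The usability cost is
$$\sum_ic_ip_i=\eta H(h)-\sum_i\Lambda_iF_{i-1}-\sum_i\frac{\Lambda_i}{\ell_i}F_i.$$
Adding these gives the identity
$$\sum_ic_ip_i+\sum_iE_i=\eta H(h)-\sum_i\Lambda_i+\sum_i\Lambda_iS_{i-1}\phi_i(h_i),\tag{11}$$
where
$$\phi_i(h)=\begin{cases}1-h/\ell_i,&h\le\ell_i,\\ 1-h/u_i,&\ell_i<h\le u_i,\\ 1,&h>u_i.\end{cases}$$
On $[0,1]$, the function $\phi_i$ vanishes at $\ell_i$ and $u_i$, and it is at least the distance to $\{\ell_i,u_i\}$.

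### A solution gives loss at most $L^*$

Suppose $a(I)=a^*$. Use the hazards $h^I$ and spread the remaining mass uniformly over the last $4m$ secrets. By (9), this distribution is non-increasing. By (10),
$$0\le H(h^I)-R^*\le\varepsilon/4.$$

The costly type's profit decreases over the first $m$ guesses, because $(R^*+1)h_i<2$. It is convex thereafter and ends at $R^*-H(h^I)\le0$. So he does not guess.

By (9), each hybrid pair contributes exactly $E_i$. All $\phi_i(h_i)$ vanish, so (11) gives $L(p)\le L^*$.

### Loss at most $L^*$ gives a solution

Suppose $L(p)\le L^*$. If the costly type guessed, his success probability would exceed $1/R^*\ge1/(5m)$. His weight would then force $L(p)>L^*$. So he does not guess, and (2) and (8) give
$$p_1\le\frac2{R^*+1}\le\frac1{2m},\qquad S_m\ge\frac12,\qquad H(h)\ge R^*.$$

Suppose $h_j\le u_{j+1}$ for some $j<m$, and take the first such $j$. By (9),
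$$\phi_j(h_j)\ge1-u_{j+1}/\ell_j\ge1/(8m).$$
The pairs $i\le j$ contribute $E_i$, and the other pairs contribute at least zero. Thus (11) gives
$$L(p)-\Bigl(\eta R^*-\sum_i\Lambda_i\Bigr)\ge\frac{\Lambda_j}{16m}-4m\sum_{i>j}\Lambda_i\ge\frac{\Lambda_j}{32m}\ge8m.$$
This contradicts $L(p)\le L^*$.

Hence every pair contributes $E_i$, and (11) equals $L(p)$. Round each $h_i$ to the nearer of $\ell_i$ and $u_i$, obtaining some $h^I$. Since $\Lambda_iS_{i-1}\ge1/2$, the bound $L(p)\le L^*$ yields
$$\bigl(H(h)-R^*\bigr)+6m\|h-h^I\|_1\le\varepsilon/4.$$
Both terms are nonnegative, and $H$ is $6m$-Lipschitz in this norm. So $|H(h^I)-R^*|\le\varepsilon/4$. By (10), $|a^*-a(I)|\le1/2$, and hence $a(I)=a^*$. This proves Theorem 3. ∎

Whether hybrid types admit a polynomial-time approximation factor below 2 remains open. By Theorem 2, such an algorithm would have to use distributions that are not flat.
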